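# Maintaining EF1 Online with a Bounded Number of Adjustments per Arrival

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Procaccia, Psomas and Zeng (IJCAI 2019) studied how many reassignments are needed to keep an allocation envy-free up to one item (EF1) while $T$ goods arrive online. For three or more additive agents, they left a gap between $\Omega(T)$ and $O(T^{3/2})$. We show that the answer is $\Theta(T)$ for every fixed number $n$ of agents. In our deterministic algorithm, all but $O(n^4\log^2 n)$ goods are assigned permanently at every time. The method extends to chores and to departing items. It also puts EF1 in NC for polylogarithmically many agents, answering a recent open question. Finally, we show that algorithms using only rankings need $\Omega(T^{3/2})$ reassignments.

## 1. Introduction

There are $n\ge2$ agents with additive valuations $v_1,\dots,v_n$. Either all items are *goods* ($v_i(g)\ge0$) or all are *chores* ($v_i(g)\le0$). An allocation $(A_1,\dots,A_n)$ is *EF1* if any envy of an agent $i$ toward an agent $j$ can be removed by deleting one good from $A_j$ or one chore from $A_i$.

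Items arrive one at a time and reveal their values on arrival. Nothing is known about future items. After every arrival, the algorithm must hold an EF1 allocation of all items so far. An *adjustment* is a change of owner of one item between two consecutive allocations.

### Best previous results

For $T$ goods, He, Procaccia, Psomas and Zeng [1] proved that two agents need $\Theta(T)$ adjustments. For $n\ge3$ they proved a lower bound of $\Omega(T)$ and an upper bound of $O(T^{3/2})$. To our knowledge this gap has not been narrowed, and Huang and Teh [2] quote the same upper bound in October 2026.

Huang and Teh restrict the kind of reassignment rather than the amount. Their insertion algorithms for goods [2] and chores [3] can make quadratically many adjustments.

In a related model, items may wait in a buffer. Amanatidis et al. [4] maintain EF1 with a buffer of size $(n-1)k$ when each agent has at most $k$ distinct values. For general additive valuations their guarantee is approximate.

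For offline parallel computation with $m$ goods, Garg and Psomas [5] put EF1 in NC for $n\le3$. Gowda et al. [6] extended this to constant $n$ and gave RNC algorithms for $n\ge m/\mathrm{polylog}(m)$. They asked whether EF1 is in NC for $n=\mathrm{polylog}(m)$, and whether sublinear depth and polynomial work are possible on all additive instances.

### New results

**Theorem 1.** For every $n\ge2$ there are a number $H=O(n^4\log^2n)$ and a deterministic online algorithm for goods with the following properties. After every arrival, the allocation is complete and EF1, and all but at most $H$ of the goods will never be adjusted again. Each arrival therefore causes at most $H$ adjustments. It takes $n^{O(1)}$ arithmetic operations. The same holds for chores with $H=O(n^5)$.

Together with the lower bound of [1], this shows that **the optimal number of adjustments for $T$ goods is $\Theta(T)$ for every fixed $n$**. No assumption is made on the range of the values.

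**Theorem 2.** If items may also depart, EF1 can be maintained deterministically with at most $H\lceil\log_2 M\rceil$ adjustments per update. Here $M$ is the largest number of items simultaneously present so far.

**Theorem 3.** Consider offline instances with $m$ items, integer values and input length $N$. An EF1 allocation can be computed with polynomial work

- (a) deterministically in depth $n^{O(1)}\,\mathrm{polylog}(N)$, and hence in NC when $n=\mathrm{polylog}(m)$;
- (b) for all $n$, with high probability, in depth $m^{1-\varepsilon}\,\mathrm{polylog}(N)$, where $\varepsilon>0$ is an absolute constant.

This answers both questions of [6], the second with a randomized algorithm.

An algorithm is *ordinal* if it sees only each agent's ranking of the items that have arrived.

**Theorem 4.** Let $n\ge2$ and $T\ge12n^3$. Every ordinal algorithm that maintains EF1 for goods makes at least $T^{3/2}/(333\sqrt n)$ adjustments on some sequence of $T$ arrivals.

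So $T^{3/2}$ cannot be beaten without using the numerical values.

### The idea

We start from the key idea of Huang and Teh [2], which rests on the monotonicity of picking sequences [7]. Fix the owners of the picking turns and pass each new object along them. Each turn keeps the better of two objects and passes on the other, so every turn only improves.

They give every item a turn. We use a bounded number of turns as a *filter*. An object that passes through all the turns is dominated forever by the objects that the turns hold. The held objects can therefore pay, at any later time, for errors made on the objects that passed.

We use this filter twice.

1. A filter on items keeps a few *anchors*. They allow the other items to be allocated with a little envy from higher-numbered toward lower-numbered agents. In the opposite direction there must be no envy at all.
2. The other items are grouped into *blocks* and balanced fractionally. Rounding creates errors in both directions. A filter on blocks keeps a *reserve* that cancels the errors in the forbidden direction.

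We also borrow several standard tools: round robin in two opposite orders [1, 8], simultaneous eating [9], balancing by linear dependence [10] and its tree version [11], and derandomized rounding [12].

## 2. Notation and the filter

For a partial allocation $A$ and agents $i\ne j$, the *envy* is
$$e_{ij}(A)=v_i(A_j)-v_i(A_i).$$
The vector $e(A)$ has $d=n(n-1)$ coordinates. It is additive over partial allocations of disjoint item sets. A *matching* $\mu$ is a partial allocation that gives each agent $i$ exactly one item $\mu(i)$.

Ties are broken by fixed item identifiers. In *forward* round robin, agents pick their favorite remaining item in the order $1,\dots,n$ in each round. In *backward* round robin the order is $n,\dots,1$.

Let $h$ be the least integer with $h!\ge n$, so $h=O(\log n)$. Put $q=1$ for goods and $q=3n^4$ for chores. Define
$$R=7n\lceil\log_2n\rceil,\qquad L=2(n+1)R,$$
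$$K=qn+n^2(h+1)L,\qquad H=K+(nR+d)\,n(h+1).$$
Then $H$ has the order stated in Theorem 1.

**The filter.** Suppose each agent gives a nonnegative score to each object of a finite set $X$. The *$p$-round filter* runs backward round robin by scores, with fixed tie-breaking, for $p$ rounds or until $X$ is exhausted. The *threshold* $\tau_i(X)$ is agent $i$'s score for her $p$th pick, or $0$ if she has no $p$th pick.

**Lemma 1** (after [2, 7]).

- (a) If $X\subseteq Y$, then $\tau_i(X)\le\tau_i(Y)$.
- (b) Agent $i$ scores every unpicked object at most $\tau_i(X)$. Deleting unpicked objects changes no threshold.
- (c) Agent $i$ scores each of her picks at least $\tau_i(X)$, and their total score is at least $p\,\tau_i(X)$.

*Proof.* Let $X_s$ and $Y_s$ be the sets remaining before turn $s$ in the two runs. We show $X_s\subseteq Y_s$ by induction. If the object picked from $Y_s$ lies in $X_s$, it is also the object picked from $X_s$. Otherwise its removal does not affect the inclusion. So every pick from $X_s$ is matched by a pick from $Y_s$ that is at least as good. This proves (a). Parts (b) and (c) follow from the definition. ∎

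For a set $P$ of items, apply the $q$-round filter with scores $|v_i(g)|$. The picked items are the *anchors* of $P$, and we write $a_i(P)$ for the thresholds.

## 3. Anchors absorb envy in one direction

**Lemma 2.** Let $A$ be a partial allocation and $U$ the set of unallocated items. Suppose that for all $i<j$,
$$e_{ij}(A)\le0\qquad\text{and}\qquad e_{ji}(A)\le a_j(U)/2. \tag{1}$$
Then $A$ extends to a complete EF1 allocation. The extension can be computed from $U$ alone in $\mathrm{poly}(n,|U|)$ operations.

*Proof for goods.* Pad $U$ to a positive multiple of $n$ with zero-valued dummies, ranked last. Let $C$ be the backward round-robin allocation of this set, and let $z_i$ be agent $i$'s first pick. Then $v_i(z_i)=a_i(U)$.

Fix $i<j$. Agent $i$ weakly prefers her pick in each round to $j$'s pick in the next round, so $e_{ij}(C)\le v_i(z_j)$.

Agent $j$ picks before $i$ in every round. Comparing their picks from the second round onward gives $e_{ji}(C)\le v_j(z_i)-a_j(U)$.

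Add these bounds to (1). In the combined allocation, the envy of $i$ toward $j$ is at most $v_i(z_j)$, and the envy of $j$ toward $i$ is at most $v_j(z_i)$. If the item in a bound is a dummy, there is no envy. So the allocation is EF1. ∎

*Proof for chores.* Write $c_i=-v_i$ and $a_i=a_i(U)$. Let $W=3n^3$ and $I=\{k:a_k>0\}$.

Each $k\in I$ picked $q=nW$ anchors, each costing her at least $a_k$. Run forward round robin on these $nW$ chores. Its rounds form a family of $W$ matchings. Different families use disjoint chores.

For a matching $\mu$ in one of the families and any agent $i$, define the possibly empty interval
$$J_i(\mu)=\bigl(\min_j c_i(\mu(j)),\ c_i(\mu(i))\bigr].$$
Writing $|J|$ for length, we have $e_{ij}(\mu)\le|J_i(\mu)|$ for all $j\ne i$, and $e_{ij}(\mu)\le0$ for $j>i$. For fixed $i$, the intervals within a family are disjoint, because $i$'s pick costs her no more than any chore in a later round.

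Choose one matching $\mu_k$ from each family, uniformly and independently. There are two kinds of bad event.

- $J_i(\mu_k)$ meets $J_i(\mu_l)$, for given $i$ and $k\ne l$. When two of these intervals meet, one contains the right endpoint of the other. Each right endpoint lies in at most one interval of the other family. So at most $2W$ of the $W^2$ pairs meet, and the probability is at most $2/W$.
- $|J_i(\mu_k)\cap(0,a_i]|>a_i/(2n)$, for given $i$ and $k$. By disjointness within the family, the probability is at most $2n/W$.

The expected number of bad events is at most
$$n\binom n2\frac2W+n^2\,\frac{2n}W<1.$$
Each event depends on at most two choices. The method of conditional expectations therefore finds, in polynomial time, a choice with no bad event. Add the chosen matchings to $A$, obtaining $A'$.

Let $\gamma_i$ be the largest cost to $i$ of a chore she receives in these matchings, or $0$ if $I$ is empty. Then $\gamma_i\ge a_i$: if $a_i>0$, she receives one of her own anchors. The intervals $J_i(\mu_k)$ are disjoint, lie in $(0,\gamma_i]$, and cover at most half of $(0,a_i]$. Their total length is thus at most $\gamma_i-a_i/2$. By (1), for $i<j$,
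$$e_{ij}(A')\le0,\qquad e_{ji}(A')\le\gamma_j.$$

Pad the remaining chores to a positive multiple of $n$ with zero-cost dummies, and let $C$ be their backward round-robin allocation. For $i<j$ we have $e_{ji}(C)\le0$. Comparing each pick of $i$ with $j$'s pick in the next round shows that $e_{ij}(C)$ is at most the cost of $i$'s last pick.

In the union of $A'$ and $C$, any positive envy of an agent is therefore at most the cost of one of her own chores. ∎

From here on, goods and chores are treated together.

## 4. Blocks

A *block* $B$ consists of the items picked in $h+1$ consecutive complete rounds of a forward round robin. Write $g_{i,r}$ for agent $i$'s pick in row $r\in\{0,\dots,h\}$. Agent $i$ prefers $g_{i,r}$ to every item of $B$ picked after it. Define her *floor*, *gap* and *width* by
$$\theta_i=v_i(g_{i,h}),\qquad \rho_i(B)=v_i(g_{i,0})-\theta_i,\qquad w_i(B)=\max_{g\in B}v_i(g)-\theta_i.$$
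Clearly $0\le\rho_i(B)\le w_i(B)$.

**Lemma 3.** If $|P|\ge K$, the non-anchor items of $P$ contain a block $B$ with $w_i(B)\le a_i(P)/L$ for every $i$.

*Proof.* There are at least $n^2(h+1)L$ non-anchor items. Run forward round robin on them, and cut the first $nL(h+1)$ rounds into $nL$ consecutive blocks.

Fix $i$. By Lemma 1(b), her values for these items lie in an interval of length $a_i(P)$. Her floor in each block is at least her value for every item in later blocks. So her widths sum to at most $a_i(P)$, and fewer than $L$ of them exceed $a_i(P)/L$. Over all agents, fewer than $nL$ blocks are excluded. ∎

Let $Q_B$ be the polytope of nonnegative arrays $(x_{ig})$, with $g$ ranging over rows $1,\dots,h$, such that
$$\sum_gx_{ig}=1,\qquad \sum_ix_{ig}\le1,\qquad x_{ig}=0\ \text{ whenever } v_i(g)<\theta_i.$$
This is a face of a bipartite matching polytope, so its vertices are matchings. Define a linear map $f^B$ into $\mathbb R^d$ by
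$$f^B_{ij}(x)=\sum_gu_i(g)\,(x_{jg}-x_{ig}),\qquad\text{where } u_i(g)=\max\{v_i(g)-\theta_i,\,0\}.$$

**Lemma 4.** Every block $B$ has the following properties.

- (a) $|f^B_{ij}(x)|\le\rho_i(B)$ for all $x\in Q_B$, and $e(\mu)\le f^B(\mu)$ for every vertex $\mu$ of $Q_B$.
- (b) Some $x\in Q_B$ satisfies $f^B(x)\le0$.
- (c) For each agent $k$ there is a matching $\beta_k$ within $B$ such that
$$e_{ij}(\beta_k)\le w_i(B)\ \ (i\ne j),\qquad e_{ij}(\beta_k)\le0\ \ (i<j),\qquad e_{kj}(\beta_k)\le-\rho_k(B)\ \ (j>k).$$

*Proof.* (a) On rows $1,\dots,h$ we have $0\le u_i\le\rho_i(B)$, which gives the first claim. At a vertex $\mu$, we have $u_i(\mu(i))=v_i(\mu(i))-\theta_i$ and $u_i(\mu(j))\ge v_i(\mu(j))-\theta_i$. This gives the second.

(b) Run simultaneous eating on rows $1,\dots,h$ during the time interval $[0,1)$. Each item has unit mass, and each agent eats her favorite unexhausted item at unit speed. There are at least $n$ items, so one is always available. Let $x_{ig}$ be the amount of $g$ eaten by $i$.

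Let $N_r(t)$ count the agents $i$ for whom $g_{i,1},\dots,g_{i,r}$ are all exhausted at time $t$, with $N_0(t)=n$. Agent $i$ can eat from row $r$ only when $g_{i,1},\dots,g_{i,r-1}$ are exhausted, since she prefers them to that whole row. Also, $N_r(t)$ is at most the mass eaten from row $r$ by time $t$. Hence
$$N_r(t)\le\int_0^tN_{r-1}(s)\,ds.$$
By induction, $N_h(t)\le nt^h/h!<1$ for $t<1$.

So one of $g_{i,1},\dots,g_{i,h}$ is always available to agent $i$, and she eats only items of value at least $\theta_i$. Thus $x\in Q_B$. At every moment, her item maximizes $u_i$ among the items being eaten. Integrating gives $f^B(x)\le0$.

(c) Let $\beta_k(i)=g_{i,0}$ for $i\le k$ and $\beta_k(i)=g_{i,h}$ for $i>k$. Every agent $i$ receives value at least $\theta_i$, which gives the first bound. For $i<j$, agent $i$ picked $\beta_k(i)$ while $\beta_k(j)$ was available, which gives the second. For $j>k$ we have $v_k(g_{j,h})\le\theta_k$, which gives the third. ∎

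For a collection $\mathcal R$ of disjoint blocks, apply the $R$-round filter with scores $\rho_i(B)$, breaking ties by the least item identifier in a block. Write $r_i(\mathcal R)$ for the thresholds.

## 5. Summaries

A *summary* of an item set $X$ partitions $X$ into four parts:

- the *frozen* items, together with a partial allocation $F$ of them;
- a *pool* $P$;
- a collection $\mathcal R$ of *reserve* blocks;
- a collection $\mathcal W$ of *working* blocks, each with a point $x^B\in Q_B$.

It must satisfy the following conditions for every agent $i$:

- **(S1)** $w_i(B)\le a_i(P)/L$ for all $B\in\mathcal R\cup\mathcal W$.
- **(S2)** $\rho_i(B)\le r_i(\mathcal R)$ for all $B\in\mathcal W$.
- **(S3)** $e(F)+\sum_{B\in\mathcal W}f^B(x^B)\le0$.

A summary is *compact* if $|P|<K$, $|\mathcal R|\le nR$ and $|\mathcal W|\le d$. A compact summary has at most $H$ unfrozen items. A set of at most one item has a compact summary in which everything is in the pool.

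**Lemma 5 (merging).** From compact summaries of disjoint sets $X$ and $Y$, one can compute a compact summary of $X\cup Y$ in which every previously frozen item stays frozen with the same owner. This takes $n^{O(1)}$ arithmetic operations and reads only the unfrozen data.

*Proof.* Take the union of the two summaries, part by part. By Lemma 1(a), no threshold $a_i$ or $r_i$ decreases, so (S1) and (S2) hold. Adding the two inequalities (S3) gives (S3). Now apply the following operations until none applies.

*Operation 1: $|P|\ge K$.* Move the block given by Lemma 3 from $P$ to $\mathcal R$. It contains no anchor, so each $a_i(P)$ is unchanged. The new block satisfies (S1), and no $r_i$ decreases.

*Operation 2: $|\mathcal R|>nR$.* Move a block $B$ left unpicked by the filter from $\mathcal R$ to $\mathcal W$. Give it the point from Lemma 4(b). Condition (S2) is preserved by Lemma 1(b), and (S3) is preserved because $f^B(x^B)\le0$.

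*Operation 3: $|\mathcal W|>d$.* We first make some $x^B$ a vertex. While none is, choose for each $B\in\mathcal W$ a nonzero direction $y^B$ parallel to the smallest face of $Q_B$ containing $x^B$. There are more than $d$ vectors $f^B(y^B)\in\mathbb R^d$, so
$$\sum_B\alpha_Bf^B(y^B)=0$$
for some coefficients $\alpha_B$ that are not all zero. Replace each $x^B$ by $x^B+\lambda\alpha_By^B$, where $\lambda>0$ is as large as possible with all points staying in their polytopes. The sum in (S3) is unchanged, and the total dimension of the smallest faces drops.

Eventually some $x^B$ is a matching $\mu$. Add $\mu$ to $F$, remove $B$ from $\mathcal W$, and return the other items of $B$ to $P$. Condition (S3) is preserved because $e(\mu)\le f^B(\mu)$. Condition (S1) is preserved by Lemma 1(a), and (S2) is unaffected.

Initially at most $2H$ items are unfrozen, and Operation 3 freezes $n$ of them. So it is applied at most $2H/n$ times. Only this operation destroys a block, and at most $2H/n$ blocks exist at any time. Each block undergoes Operation 2 at most once. Hence there are $O(H)$ operations, each using $n^{O(1)}$ arithmetic steps. The final summary is compact. ∎

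**Lemma 6 (decoding).** From a compact summary of $X$, one can compute a complete EF1 allocation of $X$ that extends $F$. This takes $n^{O(1)}$ arithmetic operations and reads only the unfrozen data.

*Proof.* Write $r_i=r_i(\mathcal R)$.

*Step 1: round the working blocks.* We find vertices $\mu^B\in Q_B$ such that, for all $i\ne j$,
$$\sum_{B\in\mathcal W}\bigl(f^B_{ij}(\mu^B)-f^B_{ij}(x^B)\bigr)\le R\,r_i. \tag{2}$$
If $r_i=0$, every term vanishes by (S2) and Lemma 4(a). For pairs with $r_i>0$ and points $z\in Q_B$, put
$$Z^B_{ij}(z)=\frac{f^B_{ij}(z)-f^B_{ij}(x^B)}{4n\,r_i}.$$
The same two facts give $|Z^B_{ij}(z)|\le1/(2n)$. Consider
$$\Phi=\sum_{i\ne j:\ r_i>0}\ \prod_{B\in\mathcal W}\bigl(1+Z^B_{ij}(z^B)\bigr).$$
When $z^B=x^B$ for all $B$, we have $\Phi\le d$. The function $\Phi$ is affine in each $z^B$ separately. One block at a time, replace $z^B$ by a vertex $\mu^B$ minimizing $\Phi$. This is an assignment problem, and it does not increase $\Phi$.

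All the products are positive, so at the end each is at most $d$. Use $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, together with $|\mathcal W|\le d$, to get
$$\sum_BZ^B_{ij}(\mu^B)\le\ln d+\frac d{4n^2}\le2\ln n+\frac14.$$
Since $8n\ln n+n\le R$, this proves (2).

Let $A^0$ be the union of $F$ and the matchings $\mu^B$. By Lemma 4(a), (S3) and (2),
$$e_{ij}(A^0)\le R\,r_i\qquad\text{for all } i\ne j. \tag{3}$$

*Step 2: use the reserve.* Since $|\mathcal R|\le nR$, the filter picks every reserve block. In each block picked by agent $k$, use the matching $\beta_k$ of Lemma 4(c). Add all these matchings to $A^0$, obtaining $A$.

Let $i<j$. No reserve block increases $e_{ij}$, and each block $B$ picked by $i$ decreases it by at least $\rho_i(B)$. By Lemma 1(c), these decreases total at least $R\,r_i$. So (3) gives
$$e_{ij}(A)\le0\qquad\text{for } i<j.$$

Next, $r_i$ is either zero or $i$'s gap in some reserve block, so $r_i\le a_i(P)/L$ by (S1). Therefore, for all $i\ne j$,
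$$e_{ij}(A)\le R\,r_i+\sum_{B\in\mathcal R}w_i(B)\le(R+nR)\,\frac{a_i(P)}L=\frac{a_i(P)}2.$$

*Step 3: use the anchors.* Let $U$ be the set of items not allocated by $A$. Then $P\subseteq U$ and $|U|\le H$. By Lemma 1(a), $a_i(U)\ge a_i(P)$. So (1) holds, and Lemma 2 completes $A$ to an EF1 allocation. ∎

**Size of the numbers.** Suppose the values are $b$-bit integers. Store the points $x^B$ of a summary over a common denominator, without reducing fractions. Their coordinates lie in $[0,1]$, so it suffices to bound the denominator.

- Each phase of simultaneous eating multiplies it by at most $n$.
- The $y^B$ and $\alpha_B$ solve homogeneous linear systems whose coefficients do not involve the coordinates of the $x^B$. Fraction-free Gaussian elimination gives integer solutions with $\mathrm{poly}(n,b)$ bits. So each move in Operation 3 multiplies the denominator by an integer with $\mathrm{poly}(n,b)$ bits.
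- Taking a union multiplies the two denominators.

A summary built by $s$ merges therefore uses numbers with $s\cdot\mathrm{poly}(n,b)$ bits. Clearing denominators in $\Phi$ increases this length by only a polynomial factor. All our algorithms thus run in polynomial time in the bit model.

## 6. Proofs of Theorems 1–3

**Proof of Theorem 1.** Maintain a compact summary of the items so far. When an item arrives, merge in its one-item summary by Lemma 5, and output the allocation of Lemma 6. Frozen items stay frozen with the same owners, and every output extends $F$. At most $H$ items are unfrozen at any time, and only they can be adjusted later. ∎

Equivalently, if the unfrozen items wait in a buffer of size $H$, all assignments can be irrevocable and the final allocation is exactly EF1. Unlike [4], we do not claim that the assigned items alone form an EF1 allocation at intermediate times.

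**Proof of Theorem 2.** Store the present items in distinct leaves of a complete binary tree. If an item arrives when all leaves are occupied, first double the tree by adding a new root. The height is at most $\lceil\log_2M\rceil$.

Each internal node stores the merge of its children's summaries. The output is obtained by decoding the summary at the root. After an arrival or departure, recompute only the summaries on the path from the affected leaf to the root.

Every item present both before and after the update lies below a sibling of a node on this path. There are at most $\lceil\log_2M\rceil$ such siblings, and their summaries are unchanged. An item frozen in one of these summaries has the same owner before and after the update. Each of them has at most $H$ unfrozen items. ∎

**Proof of Theorem 3.** (a) Build the same tree, processing all nodes of a level in parallel, and decode at the root. Each item's owner is written to the output when it is frozen or decoded. There are $O(\log m)$ levels. Each node performs $n^{O(1)}$ arithmetic operations on integers of polynomial length. Integer addition, multiplication, division and comparison are in NC. So the work is polynomial, and the depth is $n^C\,\mathrm{polylog}(N)$ for an absolute constant $C$.

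(b) Put $\varepsilon=1/(C+1)$. If $n\le m^\varepsilon$, use part (a).

Otherwise use iterated matching, as in [13]; compare [6]. Pad the instance to a multiple of $n$ items with zero-valued dummies. Each agent gives the items weights $1,2,\dots$ in increasing order of preference. In each of $\lceil m/n\rceil$ rounds, allocate a maximum-weight matching of the agents to the remaining items. The weights are polynomially bounded, so each round is in RNC [14].

By maximality, each agent prefers her item in a round to every item left for later rounds. So the envy of $i$ toward $j$ is at most her value for $j$'s first item minus her value for her own last item. This gives EF1 both for goods and for chores. The depth is $\lceil m/n\rceil\,\mathrm{polylog}(N)$, which is at most $m^{1-\varepsilon}\,\mathrm{polylog}(N)$. ∎

## 7. Rankings are not enough

**Proof of Theorem 4.** All agents will share one strict ranking, in which rank $1$ is best.

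At every time and for every $p$, the agents' numbers of goods among the top $p$ must differ by at most one. Otherwise EF1 fails for a valuation consistent with the ranking that gives the top $p$ goods values close to $1$ and the others values close to $0$. It follows that

$(*)$ for every integer $a\ge0$, the goods with ranks in $\{an+1,\dots,an+n\}$ have distinct owners.

*The input.* Let $\ell$ be the largest multiple of $n$ with $12n\ell^2\le T$. Then $\ell\ge n$ and $\ell>\sqrt{T/(48n)}$. Put $k=2n\ell$.

First present $2\ell k$ goods. Divide their ranking into $k$ consecutive *segments*, each with an upper half and a lower half of $\ell$ goods. Then run $2\ell$ phases, each with two steps.

1. For each segment, present one good ranked between its two halves. This good joins the segment but neither half.
2. Present $k$ goods, each ranked above all earlier goods.

There are $6\ell k=12n\ell^2\le T$ arrivals. Any remaining arrivals are arbitrary.

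Divide the $k$ allocations produced in step 2 of a phase into $2\ell$ *runs* of $n$ consecutive allocations. Call a segment *dirty* if two of its goods at rank distance less than $n$ have the same owner, and *clean* otherwise. In a clean segment, any $n$ consecutive goods have distinct owners. So two of its goods have the same owner exactly when their rank distance is divisible by $n$.

We claim that any two consecutive phases contain at least $n\ell^2$ adjustments.

*Case 1: in one of the two phases, every run starts with at least $k/4$ dirty segments.* Take a segment that is dirty at the start of a run, and a pair of goods witnessing this. During the run, the better good of the pair takes $n$ consecutive ranks. When its rank is $1$ modulo $n$, property $(*)$ forces the two goods to have different owners. So one of them is adjusted during the run. The phase therefore contains at least $2\ell\cdot k/4=n\ell^2$ adjustments.

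*Case 2: each of the two phases has a time in step 2 with fewer than $k/4$ dirty segments.* More than $k/2$ segments are clean at both times. Consider one of them.

At the first time, every agent owns $\ell/n$ goods in each half. So the two halves can be matched into $\ell$ disjoint pairs, each with a common owner and a rank distance divisible by $n$. By the second time, exactly one more good has been inserted between the halves. Every pair now has distance $1$ modulo $n$, and hence different owners. This requires at least $\ell$ adjustments in the segment, and at least $\ell k/2=n\ell^2$ in total.

This proves the claim. Summing over $\ell$ disjoint pairs of phases, the number of adjustments is at least
$$n\ell^3>\frac{T^{3/2}}{48^{3/2}\sqrt n}>\frac{T^{3/2}}{333\sqrt n}.\qquad∎$$

For fixed $n$ this is tight, by the double round robin of [1]. Allocate the goods that arrived up to the last perfect-square time by forward round robin, and the later goods by backward round robin. This rule is ordinal and EF1, and it makes $O(T^{3/2})$ adjustments.

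## 8. What remains open

Theorem 1 settles the dependence on $T$. We do not claim that its dependence on $n$, or the logarithm in Theorem 2, is optimal. Our completion lemma does not cover mixtures of goods and chores. Finally, the upgrade property holds for our filter thresholds, but an agent's actual value can decrease. We do not know whether boundedly many adjustments per arrival are compatible with upgrade recourse in the sense of [2].
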